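\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Dini}{\mathrm{Dini}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title{\textbf{Pointwise and Lipschitz Estimates in Homogenization of Neumann Problems on Lipschitz Domains}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Neumann problems for periodic elliptic systems with lower order terms in a bounded Lipschitz domain. For a scalar equation with symmetric homogenized matrix, we show that above the scale $\e$ the maximal functions of $\nabla u_\e$ and $\nabla u_0$ are comparable at every point, up to lower order terms and the data. In particular, $u_\e$ is uniformly Lipschitz above that scale exactly when $u_0$ is Lipschitz. The same holds for symmetric systems in dimension three and for all systems in $C^1$ domains. For arbitrary systems in arbitrary Lipschitz domains, we give a necessary and sufficient condition for the uniform Lipschitz estimate, which involves only constant coefficient operators. It yields this estimate, previously known in $C^{1,\eta}$ domains, for symmetric scalar equations in every convex domain.
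\end{abstract}

\section{Introduction and main results}

Lipschitz estimates that are uniform in the period go back to M. Avellaneda and F. Lin \cite{AL}, who treated the Dirichlet problem. C. Kenig, F. Lin and Z. Shen \cite{KLS2} obtained them for symmetric Neumann problems, and S. Armstrong and Z. Shen \cite{ASh} removed the symmetry. Z. Shen \cite{S1} proved the large-scale version for measurable coefficients, and Q. Xu \cite[Theorem 1.2]{X1} included lower order terms. All these results, like the almost periodic ones in \cite{Z}, require a $C^{1,\eta}$ domain, since the proofs rely on the $C^{1,\eta}$ regularity of the homogenized problem.

In rougher domains, the uniform gradient estimates for the Neumann problem that we know of stop short of $p=\infty$. See \cite{Ge} for Lipschitz domains, \cite{S1} for $C^1$ domains, and the recent work of Z. Shen and J. Zhuge \cite{SZ}, which reaches all finite $p$ in $C^1$ and convex domains. The purpose of this paper is to treat $p=\infty$ without smoothness of the boundary.

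Let $d\ge3$, $m\ge1$ and $0<\e\le1$, and write $A_\e(x)=A(x/\e)$, and likewise for other periodic functions. As in \cite{X1}, we consider
\[
\cL_\e=-\dv\big[A_\e\nabla+V_\e\big]+B_\e\nabla+c_\e+\lambda I,
\qquad \mathcal B_\e=n\cdot\big[A_\e\nabla+V_\e\big],
\]
acting on $\R^m$-valued functions, where $n$ is the outward unit normal. The coefficients are real and measurable, and always satisfy
\begin{itemize}
\item ellipticity: $A(y)\xi\cdot\xi\ge\mu|\xi|^2$ for $\xi\in\R^{m\times d}$, and $|A|\le\mu^{-1}$;
\item periodicity: $A,V,B,c$ are $\mathbb Z^d$-periodic;
\item boundedness: $|V|,|B|,|c|\le\kappa$.
\end{itemize}
We take $\lambda\ge\kappa+2\kappa^2/\mu+\mu/2$, so that $\cL_\e$ is coercive. Only for estimates below the scale $\e$ do we assume
\begin{equation}\label{dini}
\|A\|_{\Dini}+\|V\|_{\Dini}<\infty,\qquad\text{where}\quad
\|f\|_{\Dini}=\sup|f|+\int_0^1\sup_{|y-z|\le t}|f(y)-f(z)|\,\frac{dt}{t}.
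\end{equation}
Throughout, $\Omega\subset\R^d$ is a bounded Lipschitz domain, and $u_\e\in H^1(\Omega;\R^m)$ is the weak solution of
\begin{equation}\label{NP}
\cL_\e(u_\e)=\dv(f)+F\quad\text{in }\Omega,\qquad
\mathcal B_\e(u_\e)=g-n\cdot f\quad\text{on }\partial\Omega .
\end{equation}
The homogenized coefficients $\widehat A,\widehat V,\widehat B,\widehat c$ define $\cL_0$, $\mathcal B_0$ and $u_0$ in the same way. For $x\in\overline\Omega$ put
\[
\av{F}_{x,r}=\Big(r^{-d}\int_{\Omega\cap B(x,r)}|F|^2\Big)^{1/2},\qquad
\av{g}^\partial_{x,r}=\Big(r^{1-d}\int_{\partial\Omega\cap B(x,r)}|g|^2\Big)^{1/2}.
\]
With $Du=(u,\nabla u)$, define the truncated maximal functions
\[
\cM_ru(x)=\sup_{t\ge r}\av{Du}_{x,t},\qquad
\cF_r(x)=\sup_{t\ge r}\big\{t\av{F}_{x,t}+\av{g}^\partial_{x,t}\big\}.
\]

\begin{thm}[Pointwise estimates]\label{T1}
Let $\Omega$ be a bounded Lipschitz domain, and assume one of the following:
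\[
\textup{(a)}\ m=1\text{ and }\widehat A=\widehat A^*;\qquad
\textup{(b)}\ d=3\text{ and }\widehat A=\widehat A^*;\qquad
\textup{(c)}\ \partial\Omega\in C^1 .
\]
Let $f=0$, $F\in L^2(\Omega)$ and $g\in L^2(\partial\Omega)$. Then for $\e\le r\le1$, at every point of $\overline\Omega$,
\begin{equation}\label{point}
\cM_ru_\e\le C\{\cM_ru_0+\cF_r\}\qquad\text{and}\qquad
\cM_ru_0\le C\{\cM_ru_\e+\cF_r\},
\end{equation}
where $C$ depends only on $\mu,\kappa,\lambda,m,d$ and $\Omega$. In particular, for $2<p\le\infty$,
\begin{equation}\label{Wp}
\|\cM_\e u_\e\|_{L^p(\Omega)}\le C_p\big\{\|u_0\|_{W^{1,p}(\Omega)}+\|F\|_{L^d(\Omega)}+\|g\|_{L^\infty(\partial\Omega)}\big\}.
\end{equation}
Moreover, for some $\alpha>0$, and for every $\alpha<1$ if $\widehat A=\widehat A^*$,
\begin{equation}\label{prate}
\av{u_\e-u_0}_{x,r}\le C_\alpha\,\e^\alpha\{\cM_ru_0(x)+\cF_r(x)\}.
\end{equation}
\end{thm}

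The condition $\widehat A=\widehat A^*$ holds whenever $A=A^*$, and a Lipschitz $f$ can be absorbed into $F$ and $g$. The theorem concerns individual solutions. If $F\in L^d$, $g\in L^\infty$ and $u_0$ is Lipschitz, then $u_\e$ is uniformly Lipschitz down to the scale $\e$, even when $\Omega$ has reentrant edges at which other solutions are singular. If $u_0$ is not Lipschitz, then \eqref{point} gives the exact order at which $\|\cM_\e u_\e\|_{L^\infty}$ blows up. The restriction $r\ge\e$ cannot be dropped (Remark \ref{R:sharp}).

We do not claim Theorem \ref{T1} for every system in every Lipschitz domain. In that generality we determine when the uniform estimate holds for all data. Let $a$ be an elliptic tensor, $x\in\overline\Omega$ and $\gamma,s\in(0,1]$. Denote by $K^\gamma_s(a,x)\in[1,\infty]$ the smallest $K$ such that
\begin{equation}\label{K}
\av{\nabla v}_{x,r}\le K(R/r)^{1-\gamma}\av{\nabla v}_{x,R}
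\end{equation}
whenever $0<r\le R\le s$, $\dv(a\nabla v)=0$ in $\Omega\cap B(x,R)$, and $n\cdot a\nabla v=0$ on $\partial\Omega\cap B(x,R)$. For $\gamma=1$ this is the local Lipschitz estimate. We use the Lorentz norm $\|F\|_{L^{q,1}}=\int_0^\infty|\{|F|>t\}|^{1/q}dt$.

\begin{thm}[Criterion for Lipschitz and H\"older estimates]\label{T2}
Let $\Omega$ be a bounded Lipschitz domain and $0<\gamma\le1$. For data $f$, $F$ and $g=n\cdot h$, where $h:\partial\Omega\to\R^{m\times d}$, consider the estimate
\begin{equation}\label{est}
\sup_{x\in\overline\Omega}\av{\nabla u_\e}_{x,r}\le Cr^{\gamma-1}\cN,\qquad
\cN=\|f\|_{\Dini}+\|h\|_{\Dini}+\|F\|_{L^{d/(2-\gamma),1}(\Omega)},
\end{equation}
with $C$ independent of $\e$, $r$ and the data.
\begin{itemize}
\item[\textup{(i)}] It holds for $0<\e\le r\le1$ if and only if
\begin{equation}\label{C1}
\sup_{x\in\overline\Omega}K_1^\gamma(\widehat A,x)<\infty .
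\end{equation}
\item[\textup{(ii)}] Assume \eqref{dini}. Then it holds for all $\e,r\in(0,1]$ if and only if \eqref{C1} holds and the constant tensors $A(x/\e)$ satisfy
\begin{equation}\label{C2}
\sup_{x\in\overline\Omega}\ \sup_{0<\e\le1}K_\e^\gamma\big(A(x/\e),x\big)<\infty .
\end{equation}
\end{itemize}
The conditions are already necessary when $f=0$ and $g=0$.
\end{thm}

For $\gamma=1$, the estimate in (ii) is
\begin{equation}\label{Lip}
\|\nabla u_\e\|_{L^\infty(\Omega)}\le C\big\{\|f\|_{\Dini}+\|h\|_{\Dini}+\|F\|_{L^{d,1}(\Omega)}\big\}.
\end{equation}
For $\gamma<1$ it is a $C^{0,\gamma}$ estimate with no loss in the exponent. The closest earlier result is that of Z. Shen \cite{S2}, who reduced weighted $L^2$ estimates for the Dirichlet problem in Lipschitz domains to constant coefficients. His real-variable method uses a gain of integrability, which is not available at $p=\infty$. For the Dirichlet problem in planar sectors, a large-scale regularity theory was developed in \cite{JRS}.

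\begin{thm}[Convex and Dini domains]\label{T3}
Assume \eqref{dini}. Then \eqref{Lip} holds uniformly in $\e$ in each of the following cases:
\begin{itemize}
\item[\textup{(i)}] $m=1$, $A=A^*$, and $\Omega$ is convex, or more generally is $C^{1,\Dini}$-diffeomorphic to a convex domain near each boundary point;
\item[\textup{(ii)}] $m\ge1$ and $\partial\Omega\in C^{1,\Dini}$.
\end{itemize}
Without \eqref{dini}, the estimate \eqref{est} holds in both cases for $\gamma=1$ and $r\ge\e$, and for this it suffices in \textup{(i)} that $\widehat A=\widehat A^*$.
\end{thm}

For the Laplacian in a convex domain, the boundedness of the gradient is due to V. Maz'ya \cite{Ma}; see also \cite{BL,CM,GS}. In case (ii) every Dini continuous $g$ has the form $n\cdot h$, with $h=g\otimes n$. Hence (ii), with Remark \ref{R:Bc}, contains \cite[Theorem 1.2]{X1}. For a fixed $\e$, estimates of the type (ii) are known \cite{DLK}.

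As in \cite{ASm,ASh,S1}, we approximate $u_\e$ on each scale $r_j$ by a homogenized solution $v_j$. We do not, however, compare $v_j$ with affine functions. Instead we apply \eqref{K} to the small differences $v_j-v_{j-1}$ and add the results. This telescoping device is borrowed from X.-J. Wang's proof of the Schauder estimates \cite{W}. For Theorem \ref{T1} we apply it to $u_\e-u_0$. An error of size $(\e/t)^\alpha$ made at the scale $t$ is amplified by at most $(t/r)^{1-\gamma}$ at the scale $r$, so the errors are summable when $\alpha+\gamma>1$. In cases (a) and (b), $\gamma$ is positive and $\alpha$ is close to $1$. In case (c) the roles are reversed.

Section 2 collects notation and known facts, and Section 3 gives the convergence rates that we need. Theorem \ref{T1} is proved in Section 4, and Theorems \ref{T2} and \ref{T3} in Section 5.

\section{Preliminaries}

Constants may depend on $\mu,\kappa,\lambda,m,d,\Omega$, on the exponents, and on the bounds assumed in each statement. They never depend on $\e$, on the point $x$ or on the radii. Write
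\[
\bA=\begin{pmatrix}c+\lambda I&B\\ V&A\end{pmatrix},\qquad
\mathrm B_\e[u,\phi]=\int\bA_\e Du\cdot D\phi,\qquad
\mathrm B_0[u,\phi]=\int\widehat\bA Du\cdot D\phi .
\]
Then $\bA\zeta\cdot\zeta\ge\frac\mu2|\zeta|^2$, and \eqref{NP} means that
\[
\mathrm B_\e[u_\e,\phi]=-\int_\Omega f\cdot\nabla\phi+\int_\Omega F\phi+\int_{\partial\Omega}g\phi
\qquad\text{for all }\phi\in H^1(\Omega;\R^m).
\]
To define $\widehat\bA$, let $Y$ be the unit cell. For $\zeta=(q,\xi)\in\R^m\times\R^{m\times d}$, the corrector $\chi\zeta\in H^1_{per}(Y)$ is the solution with mean zero of $\dv\big(A(\xi+\nabla\chi\zeta)+Vq\big)=0$. Then
\[
\widehat\bA\zeta=\int_Y\bA\big(\zeta+(0,\nabla\chi\zeta)\big).
\]
Testing the cell equation with $\chi\zeta$ gives $\widehat\bA\zeta\cdot\zeta\ge\frac\mu2|\zeta|^2$. The homogenized tensor of $A^*$ is $\widehat A^*$.

The rows $b_0,b_1,\dots,b_d$ of $\widehat\bA-\bA(I+(0,\nabla\chi))$ have mean zero, and $\sum_{i\ge1}\partial_ib_i=0$. Hence there are $E_{ji}\in H^1_{per}(Y)$ with
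\begin{equation}\label{flux}
b_i=\sum_{j=1}^d\partial_jE_{ji}\quad(0\le i\le d),\qquad E_{ji}=-E_{ij}\quad(1\le i,j\le d);
\end{equation}
see \cite[Section 2]{X1}. By $\bA'$ we denote any bounded, coercive, measurable matrix of the same shape as $\bA$. Its blocks are called $c',B',V',a$, where $a$ is the leading one.

\medskip
\noindent\textbf{Local notation.} Fix $x\in\overline\Omega$ and drop it from the notation. Let $\Omega_r=\Omega\cap B(x,r)$, let $\bar u_r$ be the mean of $u$ over $\Omega_r$, and set
\[
\Phi(u,r)=r^{-1}\av{u-\bar u_r}_r,\qquad H(u,r)=\Phi(u,r)+\av{u}_r .
\]
These are seminorms. Like $\av{\cdot}_r$, they grow by at most a constant factor when $r$ is replaced by a smaller comparable radius.

Let $X_r$ be the closure of $C_0^\infty(B(x,r);\R^m)$ in $H^1(\Omega;\R^m)$. For a linear functional $\ell$ put
\[
\|\ell\|_r=\sup\big\{r^{-d}|\ell(\phi)|:\ \phi\in X_r,\ \av{\nabla\phi}_r\le1\big\}.
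\]
For $\xi\in\R^{m\times d}$, let $\cS_r(a,\xi)$ be the set of $v\in H^1(\Omega_r;\R^m)$ with $\int_\Omega(a\nabla v+\xi)\cdot\nabla\phi=0$ for all $\phi\in X_r$. Thus \eqref{K} refers to $v\in\cS_R(a,0)$. Note that
\begin{equation}\label{scale}
K^\gamma_t\le K^\gamma_s\le(s/t)^{d/2}K^\gamma_t\qquad\text{for }t\le s .
\end{equation}

There are $\theta\in(0,\frac18)$ and $R_0\in(0,1)$, depending only on $\Omega$, with the following property. For $r\le R_0$ there are concentric homothetic sets $Z_\tau$, $1\le\tau\le2$, such that
\[
B(x,2\theta r)\subset Z_\tau\Subset B(x,r/2),
\]
and the domains $r^{-1}U_\tau$, where $U_\tau=\Omega\cap Z_\tau$, have uniformly bounded Lipschitz character and diameter comparable to $1$. Indeed, take $Z_\tau=B(x,2\tau\theta r)$ if $\dist(x,\partial\Omega)>4\theta r$. Otherwise take coordinate cylinders of radius $6\tau\theta r$ centered at a nearest boundary point.

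After decreasing $R_0$, the following standard facts hold for $r\le R_0$.

\begin{itemize}
\item[(P1)] \emph{Poincar\'e's inequality:} $\Phi(u,\theta r)\le C\av{\nabla u}_{r/2}$. Also $|\bar u_{\theta r}-\bar u_r|\le Cr\Phi(u,r)$.

\item[(P2)] \emph{Sobolev and trace inequalities:} $\av{\phi}_r\le Cr\av{\nabla\phi}_r$ for $\phi\in X_r$. The functional $\ell(\phi)=\int_\Omega f\cdot\nabla\phi+\int_\Omega F\phi+\int_{\partial\Omega}g\phi$ satisfies
\[
\|\ell\|_r\le C\big\{\av f_r+r^{-d/2}\|F\|_{L^{2d/(d+2)}(\Omega_r)}+\av g^\partial_r\big\}
\le C\big\{\av f_r+r\av F_r+\av g_r^\partial\big\}.
\]

\item[(P3)] \emph{Lax--Milgram:} given $\ell$, there is $z\in X_r$ with $\int\bA'Dz\cdot D\phi=\ell(\phi)$ on $X_r$, and $\av{\nabla z}_r+r^{-1}\av z_r\le C\|\ell\|_r$. The same holds for the form $\int a\nabla z\cdot\nabla\phi$.

\item[(P4)] \emph{Caccioppoli's inequality:} if $\int\bA'Du\cdot D\phi=\ell(\phi)$ on $X_r$, then $\av{Du}_{r/2}\le C\{H(u,r)+\|\ell\|_r\}$. If $v\in\cS_r(a,0)$, then $\av{\nabla v}_{r/2}\le C\Phi(v,r)$. One tests with $\eta^2(u-\bar u_r)$, where $\eta$ is a cut-off function.

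\item[(P5)] \emph{Slicing:} suppose that $\int\bA'Du\cdot D\phi=\int_\Omega F\phi+\int_{\partial\Omega}g\phi$ on $X_{r/2}$, with $F,g\in L^2$. Then for some $\tau$, the function $u$ solves the Neumann problem in $U_\tau$ with right-hand side $F$ and a boundary datum $g'$ such that $g'=g$ on $\partial\Omega\cap Z_\tau$ and
\[
r^{(1-d)/2}\|g'\|_{L^2(\partial U_\tau)}\le C\big\{\av{Du}_{r/2}+\av g_r^\partial\big\}.
\]
Indeed, for almost every $\tau$ the datum on $\Omega\cap\partial Z_\tau$ is $n\cdot(a\nabla u+V'u)$, and the co-area formula provides a good $\tau$.
\end{itemize}

For a bounded Lipschitz domain $U$, write $O_t=\{y\in U:\dist(y,\partial U)<t\}$. The next two lemmas are known.

\begin{lemma}\label{L:const}
Let $\bA'$ be constant, and let $v$ solve the Neumann problem for $\bA'$ in $U$ with $f=0$ and $\|F\|_{L^2(U)}+\|g\|_{L^2(\partial U)}\le1$. Then $\|Dv\|_{L^p(U)}\le C$ for some $p>2$. If $a=a^*$, then
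\begin{equation}\label{Rellich}
\|Dv\|_{L^{2d/(d-1)}(U)}+\sup_{t>0}t^{-1/2}\|Dv\|_{L^2(O_t)}\le C .
\end{equation}
Here $p$ and $C$ depend on $U$ only through its Lipschitz character and diameter.
\end{lemma}

\begin{proof}
The first statement is Meyers' estimate. For the second, move the lower order terms into the data, and write $v=v_1+v_2$, where $v_1\in H^2$ is a volume potential and $\dv(a\nabla v_2)=0$ with Neumann datum in $L^2(\partial U)$. For symmetric $a$, the nontangential maximal function of $\nabla v_2$ is bounded in $L^2(\partial U)$ by this datum \cite{DKV,KS}. (If $\partial U$ is disconnected, localize first by a partition of unity.) This maximal function controls both norms in \eqref{Rellich} for $\nabla v_2$, and the $H^1$ norm controls them for $v$ and $\nabla v_1$. See \cite[Section 2]{S1} and \cite[Section 5]{X1}.
\end{proof}

\begin{lemma}\label{L:holder}
In cases \textup{(a)} and \textup{(b)} of Theorem \ref{T1}, \eqref{C1} holds for some $\gamma>0$. In case \textup{(c)} it holds for every $\gamma<1$.
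\end{lemma}

\begin{proof}
Case (a) is the De Giorgi--Nash theorem, after flattening the boundary and reflecting. In case (c), flattening gives a system with continuous coefficients in a half-ball, and \eqref{K} is the classical Morrey estimate obtained by freezing the coefficients (cf. \cite{Gi}).

In case (b), let $v\in\cS_R(\widehat A,0)$ with $R\le R_0$. Subtract the mean of $v$ on $U_\tau$, and apply (P5) and \eqref{Rellich} in $R^{-1}U_\tau$ to the operator $-\dv(\widehat A\nabla)+I$. This gives $(R^{-3}\int_{\Omega_{\theta R}}|\nabla v|^3)^{1/3}\le C\av{\nabla v}_R$. As the center and the radius are arbitrary, Gehring's lemma raises the exponent $3$ to some $p>3$. H\"older's inequality then gives \eqref{K} with $\gamma=1-3/p$.
\end{proof}

\section{Convergence rates}

The following lemma is essentially known. For $A=A^*$, Q. Xu \cite{X2} proved the rate $O(\e\ln(1/\e))$, extending \cite{KLS1}. We give a short proof by the method of \cite{Su,S1,X2}, because we need to keep track of the dependence on the domain and assume symmetry only for $\widehat A$.

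\begin{lemma}\label{L:rate}
Let $u_\e,u_0$ solve the Neumann problems in a bounded Lipschitz domain $U$, with $f=0$. Then
\[
\|u_\e-u_0\|_{L^2(U)}\le C\e^\alpha\big\{\|F\|_{L^2(U)}+\|g\|_{L^2(\partial U)}\big\}
\]
for some $\alpha\in(0,1)$, and for every $\alpha\in(0,1)$ if $\widehat A=\widehat A^*$. The constants depend on $U$ only through its Lipschitz character and diameter.
\end{lemma}

\begin{proof}
Normalize the expression in braces to be $1$, and put $s=\alpha/2<1/2$. By Lemma \ref{L:const}, H\"older's inequality and interior $H^2$ estimates, for $\alpha$ as stated and $t\le\operatorname{diam}U$,
\begin{equation}\label{layer}
\|Du_0\|_{L^2(O_t)}\le Ct^s,\qquad \|\nabla Du_0\|_{L^2(U\setminus O_t)}\le Ct^{s-1}.
\end{equation}
Let $S_\e$ be the convolution with a standard mollifier supported in $B(0,\e/2)$. If $\Theta\in L^2_{per}(Y)$ and $W'$ is the $\e$-neighborhood of a set $W$, then
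\begin{equation}\label{smooth}
\|\Theta_\e S_\e k\|_{L^2(W)}\le C\|\Theta\|_{L^2(Y)}\|k\|_{L^2(W')},\qquad
\|k-S_\e k\|_{L^2(W)}\le C\e\|\nabla k\|_{L^2(W')}.
\end{equation}
Take a cut-off function $\psi$ with $\psi=0$ in $O_{2\e}$, $\psi=1$ in $U\setminus O_{3\e}$ and $|\nabla\psi|\le C/\e$. Set
\[
\varphi=S_\e(\psi Du_0)\in C_0^\infty(U),\qquad w=u_\e-u_0-\e\chi_\e\varphi .
\]
Since $\mathrm B_\e[u_\e,\phi]=\mathrm B_0[u_0,\phi]$ for $\phi\in H^1(U;\R^m)$, we have, with $b=(b_0,\dots,b_d)$,
\[
\mathrm B_\e[w,\phi]=\int_U\Big\{(\widehat\bA-\bA_\e)(Du_0-\varphi)+b_\e\varphi-\e\bA_\e(\chi_\e\varphi,\chi_\e\nabla\varphi)\Big\}\cdot D\phi .
\]
Integrate the term $b_\e\varphi$ by parts using \eqref{flux}. The second derivatives of $\phi$ cancel by antisymmetry, so
\[
\mathrm B_\e[w,\phi]=\int_U\mathcal R\cdot D\phi,\qquad
\mathcal R=(\widehat\bA-\bA_\e)(Du_0-\varphi)+\e\Theta_\e D\varphi,
\]
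where $\Theta$ is periodic and $\|\Theta\|_{L^2(Y)}\le C$. By \eqref{layer} and \eqref{smooth},
\[
\|\mathcal R\|_{L^2(U)}\le C\e^s,\qquad
\|\mathcal R\|_{L^2(U\setminus O_t)}\le C\e t^{s-1}\quad(t\ge\e).
\]
Coercivity gives $\|w\|_{H^1(U)}\le C\e^s$. Using \eqref{layer} and \eqref{smooth} once more, we get $\|Du_\e\|_{L^2(O_t)}\le Ct^s$ for $t\ge\e$.

The last bound applies equally to the solution $\phi_\e$ of the adjoint problem with zero boundary datum and right-hand side $\Psi$, where $\|\Psi\|_{L^2(U)}=1$. Summing over dyadic layers,
\[
\Big|\int_Uw\Psi\Big|=\Big|\int_U\mathcal R\cdot D\phi_\e\Big|
\le C\e^{2s}+C\sum_{k\ge0}\e(2^k\e)^{2s-1}\le C\e^{2s}.
\]
Since $\|\e\chi_\e\varphi\|_{L^2(U)}\le C\e$, the lemma follows.
\end{proof}

We now localize. It will be important that the size of $u$ itself enters the error with the same weight as $\nabla u$, and not with the weight $1/r$. To achieve this we treat the mean of $u$ as an additional unknown.

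\begin{lemma}\label{L:approx}
Let $\e\le r\le R_0$, and suppose that $\mathrm B_\e[u,\phi]=\int_\Omega F\phi+\int_{\partial\Omega}g\phi+\ell(\phi)$ on $X_{r/2}$. Then there is $v$ with $\mathrm B_0[v,\phi]=\int_\Omega F\phi+\int_{\partial\Omega}g\phi$ on $X_{2\theta r}$ and
\[
r^{-1}\av{u-v}_{2\theta r}\le C(\e/r)^\alpha\big\{\av{Du}_{r/2}+r\av F_r+\av g^\partial_r\big\}+C\|\ell\|_{r/2}.
\]
This holds for some $\alpha\in(0,1)$, and for every $\alpha\in(0,1)$ if $\widehat A=\widehat A^*$.
\end{lemma}

\begin{proof}
By (P3) we may assume $\ell=0$. Let $Q$ be the expression in braces. Choose $U=U_\tau$ and $g'$ by (P5), and let $q$ be the mean of $u$ over $U$. Put
\[
U'=r^{-1}U,\qquad \e'=\e/r,\qquad u'(y)=r^{-1}\big(u(ry)-q\big).
\]
Then $|q|+\|u'\|_{L^2(U')}\le CQ$. The pair $(w,z)=(u',q)$ solves
\[
\left\{\begin{aligned}
-\dv\big(A_{\e'}\nabla w+V_{\e'}(rw+z)\big)+rB_{\e'}\nabla w+r(c_{\e'}+\lambda)(rw+z)+\Lambda w&=rF(r\,\cdot)+\Lambda u',\\
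-\Delta z+\Lambda z&=\Lambda q
\end{aligned}\right.
\]
in $U'$, with Neumann data $(g'(r\,\cdot),0)$. This is a periodic system of our type with $2m$ unknowns. Its coefficients are bounded independently of $r$, it is coercive for a fixed large $\Lambda$, and its data have $L^2$ norm at most $CQ$.

The corrector of this system has first component $\chi(rw+z,\nabla w)$ and second component $0$. So it is homogenized by putting hats on $A,V,B,c$. In particular its homogenized leading part is symmetric if $\widehat A$ is, and the homogenized solution has the form $(v',q)$. Lemma \ref{L:rate} gives $\|u'-v'\|_{L^2(U')}\le C(\e/r)^\alpha Q$.

Let $\tilde v=q+rv'(\cdot/r)$. Then $r^{-1}\av{u-\tilde v}_{2\theta r}\le C(\e/r)^\alpha Q$, and
\[
\cL_0(\tilde v)=F+\Lambda r^{-2}(u-\tilde v)\quad\text{in }U,\qquad \mathcal B_0(\tilde v)=g'\quad\text{on }\partial U.
\]
By (P2), the term $\Lambda r^{-2}(u-\tilde v)$ defines a functional with $\|\cdot\|_{2\theta r}\le C(\e/r)^\alpha Q$. Removing it by (P3), we obtain $v$.
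\end{proof}

From now on $\alpha$ denotes an exponent for which Lemma \ref{L:approx} holds and Lemma \ref{L:rate} holds in $\Omega$.

\section{Pointwise estimates}

In the next two lemmas $0<\gamma\le1$, $0<R\le R_0$, $r_j=\theta^jR$, $u\in L^2(\Omega_R;\R^m)$ and $H_j=H(u,r_j)$. The numbers $\delta_j,\beta_j$ are nonnegative, and $\sum_j\delta_j\le L$.

\begin{lemma}\label{L:tel}
Let $K^\gamma_R(a,x)\le L$. Suppose that for $0\le j<k$ there are $v_j\in\cS_{r_{j+1}}(a,\xi_j)$ with
\[
\Phi(u-v_j,r_{j+1})+|\xi_j-\xi_{j-1}|\le\delta_jH_j+\beta_j,\qquad\xi_{-1}=0,
\]
where either $a$ is constant or all the $\xi_j$ vanish. Then, with $C$ independent of $k$,
\[
r_k^{1-\gamma}H_k\le C\Big\{R^{1-\gamma}H_0+\sum_{j<k}r_j^{1-\gamma}\beta_j\Big\}.
\]
\end{lemma}

\begin{proof}
First we note that for $v\in\cS_t(a,\xi)$ and $r\le t\le R$, where $a$ is constant or $\xi=0$,
\begin{equation}\label{grow}
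r^{1-\gamma}\Phi(v,r)\le Ct^{1-\gamma}\{\Phi(v,t)+|\xi|\}.
\end{equation}
Adding the linear function with gradient $a^{-1}\xi$, we may assume $\xi=0$. The case $r>\theta t$ is trivial. For $r\le\theta t$ we use (P1), \eqref{K} and (P4) in turn.

Put $e_j=\delta_jH_j+\beta_j$, $e_{-1}=H_0$, $v_{-1}=0$, and
\[
\Sigma_i=R^{1-\gamma}H_0+\sum_{0\le j<i}r_j^{1-\gamma}e_j .
\]
The difference $v_j-v_{j-1}=(u-v_{j-1})-(u-v_j)$ belongs to $\cS_{r_{j+1}}(a,\xi_j-\xi_{j-1})$, and
\[
\Phi(v_j-v_{j-1},r_{j+1})+|\xi_j-\xi_{j-1}|\le e_j+Ce_{j-1}.
\]
For $i\le k$ write $u=(u-v_{i-1})+\sum_{0\le j<i}(v_j-v_{j-1})$ in $\Omega_{r_i}$, and apply \eqref{grow} to each term of the sum. This gives $r_i^{1-\gamma}\Phi(u,r_i)\le C\Sigma_i$. Next, by (P1),
\begin{equation}\label{mean}
\av u_{r_i}\le C\av u_R+C\sum_{j\le i}r_j\Phi(u,r_j).
\end{equation}
The right-hand side is at most $CH_0+C\Sigma_i\sum_jr_j^\gamma$. Hence $r_i^{1-\gamma}H_i\le C\Sigma_i$, and therefore
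\[
\Sigma_{i+1}\le(1+C\delta_i)\Sigma_i+r_i^{1-\gamma}\beta_i\qquad(i<k).
\]
Since $\prod_i(1+C\delta_i)\le e^{CL}$, the lemma follows.
\end{proof}

The next lemma allows lower order terms in the comparison equation.

\begin{lemma}\label{L:iter}
Let $\xi\in\R^{m\times d}$. Suppose that the blocks of $\bA'$ satisfy $|a-a(x)|+|V'-V'(x)|\le\omega_j$ in $\Omega_{r_j}$, where $\sum_j\omega_j\le L$, and that $K_R^\gamma(a(x),x)\le L$. Suppose also that for $0\le j<k$ there are $v_j$ with
\[
\int_\Omega\bA'Dv_j\cdot D\phi+\int_\Omega\xi\cdot\nabla\phi=0\ \text{ on }X_{2r_{j+1}},\qquad
r_j^{-1}\av{u-v_j}_{2r_{j+1}}\le\delta_j(H_j+|\xi|)+\beta_j .
\]
Then
\[
r_k^{1-\gamma}H_k\le C\Big\{R^{1-\gamma}(H_0+|\xi|)+\sum_{j<k}r_j^{1-\gamma}\beta_j\Big\}.
\]
\end{lemma}

\begin{proof}
Put $e_j=r_j^{-1}\av{u-v_j}_{2r_{j+1}}$, $q_j=\bar u_{r_{j+1}}$ and $\xi_j=\xi+V'(x)q_j$. By (P4) and the triangle inequality,
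\[
\av{Dv_j}_{r_{j+1}}\le C(H_j+|\xi|+e_j),\qquad
\av{v_j-q_j}_{r_{j+1}}\le Cr_j(H_j+e_j).
\]
For $\phi\in X_{r_{j+1}}$, the integral $\int_\Omega(a(x)\nabla v_j+\xi_j)\cdot\nabla\phi$ equals
\[
\int_\Omega\big\{(a(x)-a)\nabla v_j+(V'(x)-V')v_j+V'(x)(q_j-v_j)\big\}\cdot\nabla\phi-\int_\Omega(B'\nabla v_j+c'v_j)\phi .
\]
By (P2) this functional has norm at most $C(\omega_j+r_j)(H_j+|\xi|+e_j)$. So (P3) provides $v_j'\in\cS_{r_{j+1}}(a(x),\xi_j)$ with
\[
\Phi(u-v_j',r_{j+1})\le C(\delta_j+\omega_j+r_j)(H_j+|\xi|)+C\beta_j .
\]
Moreover $|\xi_0|\le C(H_0+|\xi|)$, and $|\xi_j-\xi_{j-1}|\le Cr_jH_j$ for $j\ge1$ by (P1). Now apply Lemma \ref{L:tel} to the $v_j'$, including the multiples of $|\xi|$ in $\beta_j$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T1}}]
By Lemmas \ref{L:holder}, \ref{L:rate} and \ref{L:approx}, in each of the three cases we can choose $\gamma$ and $\alpha$ so that \eqref{C1} holds and
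\begin{equation}\label{gap}
\alpha+\gamma>1 .
\end{equation}
If $\widehat A=\widehat A^*$, we can take $\alpha$ arbitrarily close to $1$. This is the only use of (a)--(c).

Fix $x\in\overline\Omega$, and put $w=u_\e-u_0$ and $Q_r=\cM_ru_\e(x)+\cF_r(x)$. The quantity $Q_r$ is nonincreasing in $r$. Taking $t=1+\operatorname{diam}\Omega$ in the definition of $\cF_r$ and using the energy estimate, we see that
\begin{equation}\label{global}
\|u_\e\|_{H^1(\Omega)}+\|u_0\|_{H^1(\Omega)}+\|F\|_{L^2(\Omega)}+\|g\|_{L^2(\partial\Omega)}\le C\cF_r(x)\qquad(r\le1).
\end{equation}
We claim that
\begin{equation}\label{key}
H(w,r)\le C(\e/r)^\alpha Q_r\qquad\text{for }\e\le r\le1 .
\end{equation}
Lemma \ref{L:rate} and \eqref{global} give $\|w\|_{L^2(\Omega)}\le C\e^\alpha Q_r$, which settles the case $r\ge R_0$. Otherwise let $r_j=\theta^jR_0$, and choose $k$ with $r_{k+1}<r\le r_k$. For $j<k$, apply Lemma \ref{L:approx} to $u_\e$ at the radius $r_j$, and let $v_j$ be the resulting function minus $u_0$. Then
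\[
\mathrm B_0[v_j,\phi]=0\ \text{ on }X_{2r_{j+1}},\qquad
r_j^{-1}\av{w-v_j}_{2r_{j+1}}\le C(\e/r_j)^\alpha Q_r .
\]
Apply Lemma \ref{L:iter} to $w$, with $\bA'=\widehat\bA$, $\xi=0$ and $\delta_j=\omega_j=0$. In view of \eqref{gap},
\[
r_k^{1-\gamma}H(w,r_k)\le C\e^\alpha Q_r\sum_{j\le k}r_j^{1-\gamma-\alpha}\le C\e^\alpha Q_r\,r_k^{1-\gamma-\alpha}.
\]
This proves \eqref{key}.

Now let $\e\le r\le t\le R_0/2$. By (P1) we have $H(u,2t)\le C\cM_ru(x)$ for every $u\in H^1(\Omega;\R^m)$; when $2t>\theta R_0$ this is immediate. Hence (P4), (P2) and \eqref{key} give
\begin{align*}
\av{Du_0}_t&\le C\{H(u_\e,2t)+H(w,2t)+\cF_r\}\le CQ_r,\\
\av{Du_\e}_t&\le C\{H(u_0,2t)+H(w,2t)+\cF_r\}\le C\{\cM_ru_0+\cF_r\}+C(\e/r)^\alpha\cM_ru_\e .
\end{align*}
For $t>R_0/2$, both left-hand sides are at most $C\cF_r$ by \eqref{global}. Take the supremum over $t\ge r$. The first line gives the second inequality in \eqref{point}.

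Since $\cM_ru_\e(x)$ is finite, the second line gives the first inequality in \eqref{point} for $N\e\le r\le1$, where $N$ is a large constant. If $\e\le r\le1/N$, we apply this result at the radius $Nr$ and use $\cM_r\le N^{d/2}\cM_{Nr}$. If $r>1/N$, we use \eqref{global}. Thus \eqref{point} is proved.

The estimate \eqref{Wp} follows from the Hardy--Littlewood maximal theorem, because $\cF_r\le C\{\|F\|_{L^d(\Omega)}+\|g\|_{L^\infty(\partial\Omega)}\}$. Finally, \eqref{mean} and \eqref{key} give
\[
\av w_r\le C\e^\alpha Q_r\Big(1+\sum_jr_j^{1-\alpha}\Big)\le C\e^\alpha Q_r .
\]
Together with \eqref{point}, this is \eqref{prate}.
\end{proof}

\begin{remark}\label{R:sharp}
The first inequality in \eqref{point} can fail as $r\to0$ with $\e$ fixed. Let $m=1$, $A=I$, $V=B=0$, and let $c=c(y_1)$ take the values $\pm1$ and have mean zero. Let $\Omega=P\times(0,1)^{d-2}$, where $P$ is a nonconvex polygon. For $u_0\in C_0^\infty(P)$, the difference $u_\e-u_0$ solves the homogeneous Neumann problem for $-\Delta+c_\e+\lambda$ in $P$, with right-hand side $-c_\e u_0$. These right-hand sides are dense in $L^2(P)$. The coefficient of the singularity at a reentrant corner is a nonzero continuous functional of the right-hand side \cite[Chapter 4]{Gr}. So $\nabla u_\e$ is unbounded for some smooth $u_0$.
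\end{remark}

\section{Lipschitz estimates}

We first show that \eqref{K} is stable under Dini perturbations, and then that it follows from a global estimate.

\begin{lemma}\label{L:pert}
Let $a,a'$ be elliptic tensors and $s\le1$. Suppose that $K_s^\gamma(a',x)\le L$ and $\int_0^s\|a-a'\|_{L^\infty(\Omega_t)}\frac{dt}t\le L$. Then $K^\gamma_s(a,x)\le C$, with $C$ independent of $s$.
\end{lemma}

\begin{proof}
By \eqref{scale} it suffices to consider $v\in\cS_R(a,0)$ with $R\le\min\{s,R_0\}$. We may assume $\bar v_{\theta R}=0$, so that $H(v,\theta R)\le C\av{\nabla v}_R$. Let $r_j=\theta^{j+1}R$. By (P3) and (P4) there are $v_j\in\cS_{r_{j+1}}(a',0)$ with
\[
\Phi(v-v_j,r_{j+1})\le C\|a-a'\|_{L^\infty(\Omega_{r_j})}\Phi(v,r_j).
\]
Lemma \ref{L:tel} gives $r_k^{1-\gamma}H(v,r_k)\le CR^{1-\gamma}\av{\nabla v}_R$ for all $k$, and (P4) finishes the proof.
\end{proof}

\begin{lemma}\label{L:nec}
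Suppose that for every bounded $F$, the solution of $\int_\Omega\bA'Du\cdot D\phi=\int_\Omega F\phi$ on $H^1(\Omega;\R^m)$ satisfies
\[
r^{1-\gamma}\av{\nabla u}_{x,r}\le L\|F\|_{L^{d/(2-\gamma),1}(\Omega)}\qquad(0<r\le1).
\]
Then $K_1^\gamma(a,x)\le C$.
\end{lemma}

\begin{proof}
Let $R\le R_0$, $v\in\cS_R(a,0)$ and $0<\rho\le\theta R/2$. Choose $k$ supported in $\Omega_\rho$ with $\|k\|_{L^2}=\rho^{1-\gamma-d/2}$ and $\int k\cdot\nabla v=\rho^{1-\gamma}\av{\nabla v}_\rho$. Let $G\in H^1(\Omega;\R^m)$ solve
\[
\int_\Omega\bA'D\phi\cdot DG=\int_\Omega k\cdot\nabla\phi\qquad\text{for all }\phi\in H^1(\Omega;\R^m).
\]
For $F$ and $u$ as in the statement, $\int FG=\int k\cdot\nabla u$. Taking $F=1_{\Omega_t}G/|G|$, we get $\int_{\Omega_t}|G|\le Ct^{2-\gamma}$ for all $t>0$.

Put $t_i=2^{i+1}\rho$, $W_0=\Omega_{t_0}$ and $W_i=\Omega_{t_i}\setminus\Omega_{t_{i-1}}$. We claim that
\begin{equation}\label{G}
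\|\nabla G\|_{L^2(W_i)}+t_i^{-1}\|G\|_{L^2(W_i)}\le Ct_i^{1-\gamma-d/2}\qquad(t_i\le R).
\end{equation}
For $i=0$ this follows from the energy estimate and Sobolev's inequality. On balls disjoint from $B(x,\rho)$, the function $G$ solves the homogeneous adjoint problem. There, Caccioppoli's and Sobolev's inequalities give a reverse H\"older inequality for $|G|$ from $L^2$ to $L^{2d/(d-2)}$. As usual, the exponent $2$ on its right-hand side can be lowered to $1$. Covering $W_i$ by a bounded number of such balls, we obtain \eqref{G} from the $L^1$ bound.

Let $\Gamma=\sup_{\rho\le t\le R}t^{1-\gamma}\av{\nabla v}_t$, which is finite. Applying (P1) on dyadic scales,
\begin{equation}\label{chain}
\av{v-\bar v_\rho}_t\le C\int_\rho^{t/\theta}\av{\nabla v}_s\,ds\le Ct^\gamma\Gamma\qquad(\rho\le t\le\theta R).
\end{equation}
Take $\eta\in C_0^\infty(B(x,\theta R))$ with $\eta=1$ on $B(x,\theta R/2)$ and $|\nabla\eta|\le C/R$. Put $\phi=\eta(v-\bar v_\rho)$, so that
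\[
\rho^{1-\gamma}\av{\nabla v}_\rho=\int_\Omega\bA'D\phi\cdot DG .
\]
By \eqref{G} and \eqref{chain}, the terms containing $V',B',c'$ contribute at most
\[
C\sum_{t_i\le R}t_i^{1-\gamma}\big\{\av\phi_{t_i}+t_i\av{\nabla\phi}_{t_i}\big\}\le CR\,\Gamma .
\]
Testing the equation for $v$ with $\eta G$, we write the leading term as
\[
\int_\Omega a\big((v-\bar v_\rho)\otimes\nabla\eta\big)\cdot\nabla G-\int_\Omega a\nabla v\cdot(G\otimes\nabla\eta).
\]
This is at most $CR^{-\gamma}\int_\rho^R\av{\nabla v}_s\,ds+CR^{1-\gamma}\av{\nabla v}_R$. Splitting the integral at $s=\tau R$, where $\tau\in(0,1)$, we arrive at
\[
\rho^{1-\gamma}\av{\nabla v}_\rho\le C(R+\tau^\gamma)\Gamma+C\tau^{-d/2}R^{1-\gamma}\av{\nabla v}_R .
\]
Since $\Gamma$ is nonincreasing in $\rho$, the same bound holds with any $\rho'\in[\rho,R]$ on the left; for $\rho'>\theta R/2$ it is trivial. So the left-hand side may be replaced by $\Gamma$. For a fixed small $\tau$ and all small $R$, we absorb the first term and get $\Gamma\le CR^{1-\gamma}\av{\nabla v}_R$. Now use \eqref{scale}.
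\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T2}}]
\emph{Sufficiency.} Fix $x\in\overline\Omega$, let $x^*$ be a nearest point of $\partial\Omega$, and put $\xi=f(x)-h(x^*)$. By the divergence theorem,
\[
\mathrm B_\e[u_\e,\phi]+\int_\Omega\xi\cdot\nabla\phi=\ell(\phi)
:=-\int_\Omega(f-f(x))\cdot\nabla\phi+\int_\Omega F\phi+\int_{\partial\Omega}n\cdot(h-h(x^*))\phi .
\]
We have $|\xi|+\|u_\e\|_{H^1(\Omega)}\le C\cN$. We claim that for $r_j=\theta^jR$ and $R\le R_0$,
\begin{equation}\label{data}
\sum_{j\ge0}r_j^{1-\gamma}\|\ell\|_{r_j}\le C\cN .
\end{equation}
We use the first bound in (P2). The terms with $f$ and $h$ are controlled by the Dini norms, since $|y-x^*|\le2r$ for $y\in\partial\Omega\cap B(x,r)$. If $|F|=1_E$, the remaining sum is at most
\[
C\sum_jr_j^{1-\gamma-d/2}\min\{r_j^d,|E|\}^{\frac{d+2}{2d}}\le C|E|^{(2-\gamma)/d}.
\]
The general case follows from $|F|=\int_0^\infty1_{\{|F|>t\}}dt$ and Minkowski's inequality.

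Assume \eqref{C1}, and take $R=R_0$. For $r_j\ge\e$, apply Lemma \ref{L:approx} with $0$ and $-n\cdot\xi$ in place of $F$ and $g$, and estimate $\av{Du_\e}_{r_j/2}$ by (P4). This verifies the hypotheses of Lemma \ref{L:iter} for $u_\e$, with
\[
\bA'=\widehat\bA,\qquad\omega_j=0,\qquad\delta_j=C(\e/r_j)^\alpha,\qquad\beta_j=C\|\ell\|_{r_j}.
\]
The sum of the $\delta_j$ over $r_j\ge\e$ is bounded independently of $\e$. With \eqref{data} we obtain
\begin{equation}\label{Hbound}
r^{1-\gamma}H(u_\e,r)\le C\cN\qquad\text{for }\min\{\e,R_0\}\le r\le R_0 .
\end{equation}
By (P4), \eqref{data} and the energy estimate, this gives \eqref{est} for $r\ge\e$.

Assume also \eqref{dini} and \eqref{C2}, and start again from $R=\min\{\e,R_0\}$. Let $v_j$ be obtained from $u_\e$ by removing $\ell$ on $X_{2r_{j+1}}$, as in (P3). Lemma \ref{L:iter} applies with $\bA'=\bA_\e$, $\delta_j=0$ and $\beta_j=C\|\ell\|_{r_j}$. Indeed $r_j/\e\le\theta^j$, so $\sum_j\omega_j\le C$ by \eqref{dini}. Thus \eqref{Hbound} extends to all $r\le R_0$, and \eqref{est} follows for all $r\le1$.

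\emph{Necessity.} Suppose that \eqref{est} holds for $r\ge\e$ when $f=0$, $g=0$ and $F$ is bounded. By Lemma \ref{L:rate} and the energy estimate, $u_\e\rightharpoonup u_0$ in $H^1(\Omega)$ as $\e\to0$. So $u_0$ satisfies \eqref{est} for all $r\in(0,1]$, and Lemma \ref{L:nec} with $\bA'=\widehat\bA$ gives \eqref{C1}.

If \eqref{est} holds for all $r$, then Lemma \ref{L:nec} with $\bA'=\bA_\e$ gives $K_1^\gamma(A_\e,x)\le C$. Under \eqref{dini}, Lemma \ref{L:pert} with $s=\e$, $a'=A_\e$ and the constant tensor $a=A(x/\e)$ gives \eqref{C2}.
\end{proof}

\begin{remark}\label{R:Bc}
As in \cite[Theorem 1.2]{X1}, the sufficiency does not need $B$ and $c$ to be periodic. On the scales $r_j\ge\e$, apply Lemma \ref{L:approx} to the operator with $B=c=0$, and put these two terms into $\ell$. Their contribution to $\|\ell\|_{r_j/2}$ is at most $Cr_j\av{Du_\e}_{r_j/2}$. By (P4), this only adds $Cr_j$ to $\delta_j$ and changes the constant in $\beta_j$.
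\end{remark}

It remains to verify the criterion. The following estimate is known (cf. \cite{BL,GS,Ma}). We recall the argument to show that the constant is uniform in $M$.

\begin{lemma}\label{L:convex}
Let $\Omega$ be convex, $m=1$, and let $M$ be a constant symmetric elliptic matrix. Then $K^1_1(M,x)\le C$ for all $x\in\overline\Omega$, where $C$ depends only on $\Omega$ and the ellipticity constants of $M$.
\end{lemma}

\begin{proof}
A linear change of variables preserves convexity and reduces the problem to $M=I$. It suffices to show that $\sup_{\Omega_{R/2}}|\nabla v|\le C\av{\nabla v}_R$ for $v\in\cS_R(I,0)$ and small $R$.

Extend $v$ from the convex set $\Omega_R$ to $\tilde v\in H^1(\R^d)$. Let $\Omega^k$ be smooth convex domains decreasing to $\overline\Omega$. Let $v_k$ minimize the Dirichlet integral over $\Omega^k\cap B(x,R)$ among the functions that differ from $\tilde v$ by an element of the closure of $C_0^\infty(B(x,R))$ in $H^1(\Omega^k)$. Comparison with $\tilde v$ gives
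\[
\limsup_{k\to\infty}\int_{\Omega^k\cap B(x,R)}|\nabla v_k|^2\le\int_{\Omega_R}|\nabla v|^2 .
\]
Since $v$ is the unique minimizer in $v+X_R$, it follows that $v_k\rightharpoonup v$ in $H^1(\Omega_R)$.

The function $P=|\nabla v_k|^2$ is subharmonic, and smooth up to $\partial\Omega^k\cap B(x,R)$. On that surface, differentiating $\partial v_k/\partial n=0$ along $\nabla v_k$ gives $\partial P/\partial n=-2\,\mathrm{II}(\nabla v_k,\nabla v_k)\le0$, where $\mathrm{II}$ is the second fundamental form. So $P$ is a subsolution of the Neumann problem. Moser's iteration yields
\[
\sup_{\Omega^k\cap B(x,R/2)}P\le CR^{-d}\int_{\Omega^k\cap B(x,R)}P .
\]
Here $C$ is independent of $k$, because the $\Omega^k$ have uniformly bounded Lipschitz character. Let $k\to\infty$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T3}}]
By Theorem \ref{T2} it suffices to bound $K_1^1(M,x)$ uniformly for $x\in\overline\Omega$ and for constant tensors $M$ with given ellipticity constants, where $M$ is symmetric in case (i). For convex $\Omega$ this is Lemma \ref{L:convex}.

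In general, near a boundary point $x_0$ there is a $C^{1,\Dini}$ diffeomorphism $T$ that carries $\Omega$ to a bounded convex domain $\Omega'$. In case (ii) we take $\Omega'$ to be a half-ball centered at $T(x_0)$. The map $T$ turns Neumann solutions for $M$ into Neumann solutions for a Dini continuous elliptic tensor $a$, which is symmetric if $M$ is.

Let $s$ be small and $x$ close to $x_0$. In $\Omega'$, the constant tensor $a(Tx)$ satisfies $K_s^1(a(Tx),Tx)\le C$. In case (i) this is Lemma \ref{L:convex}. In case (ii) it is the classical regularity of constant coefficient systems up to a flat boundary. Lemma \ref{L:pert}, applied in $\Omega'$, gives $K^1_s(a,Tx)\le C$. As $T$ is bi-Lipschitz, \eqref{scale} yields $K_1^1(M,x)\le C$.

Finitely many such neighborhoods cover $\partial\Omega$. At the remaining points we use interior estimates and \eqref{scale}.
\end{proof}

\end{document}
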